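\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\b{$\bullet\,\,$}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\A{{\cal A}}

\begin{document}

\title{Convergence and Divergence of the Vertex Expansion\\ in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin foam vertex expansion of flat loop quantum cosmology has been
argued to converge to the physical inner product, provided that a sum
and an integral can be interchanged. We remove this assumption and find
that the conclusion holds only for a finite time. For all boundary
volumes, the expansion converges if and only if
$\sqrt{12\pi G}\,|\Delta\phi|<t_c$, where $t_c\approx 13.6$ is given
exactly in terms of elliptic periods. Below this threshold its sum is
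the canonical amplitude, and the error after $L$ vertices decays as
$(\ln L)^{-4}$. A weight that depends only on the number of vertices
resums the expansion to the canonical amplitude at all times. Before
group averaging, the sum over histories diverges for every non-zero
lapse.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

This section has two parts. The first recalls what is known about the
vertex expansion in cosmology, and the second lists the questions that
we settle. Readers who know the background may begin with section
\ref{s2}, where the results are stated precisely and proved.

\subsection{The Vertex Expansion: A Brief History}
\label{s1.1}

A spin foam amplitude is meant to be a sum over 2-complexes, ordered by
their number of vertices. In the full theory it is not known whether
this sum exists. Ashtekar's survey \cite{aa} singles out cosmology as
the setting in which the question is under control: subject to one
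interchange of a sum and an integral, the series converges to the
amplitude of the Hamiltonian theory.

That result is due to Ashtekar, Campiglia and Henderson (ACH)
\cite{ach1,ach2}; see also \cite{as}. They considered the flat Friedmann
model with a massless scalar field. They expanded the integrand of the
group averaging formula in the number of volume transitions, argued that
this series converges at fixed lapse, and assumed that it can be
integrated over the lapse term by term. They also introduced a coupling
constant $\lambda$ that counts vertices, and related it to the
cosmological constant.

Later work found reasons for caution. Rovelli and Vidotto \cite{rv}, and
Henderson, Rovelli, Vidotto and Wilson-Ewing \cite{hrvw}, showed that in
models without a scalar clock the individual terms are ill defined unless
a regulator is introduced. Campiglia, Henderson and Nelson extended the
construction to Bianchi I \cite{chn}. The closest work to ours is that of
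Craig and Singh \cite{cs}. They analyzed low orders of the ACH series,
found that these describe only short time intervals, and asked whether
the series can be truncated in a controlled way. To our knowledge, its
convergence has not been decided.

Our starting point is the observation that the $\lambda$-deformed
constraint is a Jacobi matrix of Stieltjes and Carlitz \cite{carlitz}. It
is Family \#2 in the list of \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek
\cite{ss}. Its spectral measure for $0<\lambda<1$ is therefore classical,
and we claim no novelty for it. Walker studied the Jacobi functions as
functions of a complex modulus \cite{walker}, and Siegl and \v{S}tampach
studied a related non-self-adjoint matrix \cite{siegl}. Elliptic
functions also appear in the treatment of a positive cosmological
constant by Paw{\l}owski and Ashtekar \cite{pa}. What is new here is the
location of the singularities of the amplitude in the coupling constant,
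and the three theorems that follow from this solution of the model.

\subsection{Physical Questions}
\label{s1.2}

\b \emph{Does the sum over 2-complexes converge?} It does if and only if
the scalar field changes by less than about $2.2$ Planck units. This
threshold is the same for all boundary volumes.

\b \emph{Can the sum be truncated?} Below the threshold it can, and we
find the leading error. For the positive frequency amplitude it decays
only logarithmically.

\b \emph{Do the vertex amplitudes determine the dynamics at later
times?} They do. One summation rule, independent of the time and of the
boundary data, always returns the canonical inner product.

\b \emph{Can the interchange of sum and integral be justified?} Not as it
stands, because the series under the integral sign diverges. The correct
answer at short times has to be established by another route.

\section{The vertex expansion}
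\label{s2}

We first state the results. We then compute the generating function of
the vertex amplitudes, locate its singularities, and deduce the theorems.
Throughout, $\hbar=1$.

\subsection{Viewpoint}
\label{s2.1}

The constraint of \cite{ach2} is $p_\phi^2-\Theta$, on the volume lattice
$\nu=4n\ell_o$, where $\ell_o^2$ is the area gap. The sectors $n>0$,
$n=0$ and $n<0$ decouple, so we take $n\ge1$. Then $\Theta=12\pi G(D+K)$,
where the non-zero matrix elements are
\be
D_{nn}=2n^2,\qquad
K_{n,n+1}=K_{n+1,n}=-\big(n+\tfrac12\big)\sqrt{n(n+1)} .
\ee
Set $J_\lambda=D+\lambda K$. The operator $J_1$ is positive and
self-adjoint \cite{kl,ach2}. Since $K$ is $D$-bounded with relative bound
one, $J_\lambda=\lambda J_1+(1-\lambda)D$ is positive and self-adjoint
for $0\le\lambda<1$ as well.

Fix boundary volumes $m,n\ge1$ and put
\[
t=\sqrt{12\pi G}\,(\phi_f-\phi_i),\qquad d=|m-n|,\qquad b=\max(m,n).
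\]
The physical inner product of positive frequency states, which is also
the transition amplitude, is
\be
A(t)=\langle m|e^{it\sqrt{J_1}}|n\rangle .
\ee
If both frequencies are kept, it is $2\,\re A(t)$.

For a function $f$ holomorphic near the positive axis, define
\be\label{paths}
a_M[f]=\sum_{n_1,\dots,n_{M-1}}K_{n_Mn_{M-1}}\cdots K_{n_1n_0}\;
f[2n_0^2,\dots,2n_M^2],\qquad n_0=n,\quad n_M=m .
\ee
Here $f[x_0,\dots,x_M]$ is the divided difference, that is, the sum of
the residues of $f(x)/\prod_i(x-x_i)$ at the points $x_i$, which may be
repeated. The sum (\ref{paths}) is finite, and it vanishes unless
$M=d+2N$ with $N\ge0$ an integer. The $M$-vertex amplitudes of ACH, after
and before group averaging, are respectively
\be
a_M(t)=a_M\big[e^{it\sqrt x}\big],\qquad
g_M(\alpha)=a_M\big[e^{-i\alpha x}\big],
\ee
where $\alpha$ is the lapse multiplied by $12\pi G$. The series obtained
by assuming the interchange is $\sum_Ma_M(t)$.

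To state the threshold, let $F(\mu)={}_2F_1(\frac14,\frac34;1;\mu)$ and
\be\label{periods}
T(\mu)=\sqrt2\,\pi F(\mu),\qquad S(\mu)=\pi F(1-\mu).
\ee
We will show that there is exactly one $\theta_c\in(0,\pi)$ at which the
following number is real:
\be\label{tc}
t_c=3\,T(e^{i\theta_c})-i\,S(e^{i\theta_c}) .
\ee
It satisfies $13.59<t_c<13.65$. Finally, put
$h_n=n^{-1/2}\sum_{l=0}^{n-1}(2l+1)^{-1}$.

\begin{theorem}\label{t1}
For all $m,n\ge1$ and real $t$ the following hold.
\begin{itemize}
\item[(i)] If $|t|<t_c$, then $\sum_Ma_M(t)$ converges absolutely to
$A(t)$.
\item[(ii)] If $|t|\ge t_c$, both $a_M(t)$ and $\re a_M(t)$ are unbounded
in $M$. If $|t|>t_c$, both grow exponentially along a subsequence.
\item[(iii)] If $0<|t|<t_c$, then $\re a_M(t)$ decays exponentially,
while
\be\label{tail}
A(t)-\sum_{M\le L}a_M(t)\sim-\frac{16\pi^3}{15}\,
\frac{i\,t\,h_mh_n}{(\ln L)^4}\qquad(L\to\infty).
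\ee
\item[(iv)] The radius of convergence $\rho(t)$ of
$\sum_Ma_M(t)\lambda^M$ satisfies
\be
\rho(t)^2\sim\frac{8\sqrt2}{3}\,\frac{\ln|t|}{|t|}\qquad(|t|\to\infty).
\ee
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
For all $m,n\ge1$ and all real $t$,
\be
A(t)=\lim_{\delta\to0^+}\ \sum_{M=0}^\infty
\frac{a_M(t)}{\Gamma(1+\delta M)},
\ee
and the series converges absolutely for each $\delta>0$.
\end{theorem}

\begin{theorem}\label{t3}
For all $m,n\ge1$ and all real $\alpha\ne0$, the series
$\sum_Mg_M(\alpha)\lambda^M$ has radius of convergence zero.
\end{theorem}

Theorem \ref{t3} corrects the statement in \cite{ach2} that the series
(3.20) of that paper converges.

\subsection{Exact Amplitudes}
\label{s2.2}

\b \emph{Periods.} Write $\mu=\lambda^2$, $\kappa=\sqrt{1-\mu}$ and
\be
\Omega=2\pi/T,\qquad q=e^{-\Omega S}.
\ee
We use the following standard properties of $F$ \cite[Ch.~15]{dlmf}. For
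$|\mu|\le1$ and $\mu\ne0,1$, with $\re\lambda\ge0$,
\be\label{ints}
T=\int_0^{2\pi}\frac{dy}{\sqrt{2-2\lambda\cos y}},\qquad
S=\int_{-\infty}^{\infty}\frac{dy}{\sqrt{2+2\lambda\cosh y}} .
\ee
On the negative $\mu$ axis, $S$ denotes either boundary value. With
$H(z)={}_2F_1(\frac12,\frac12;1;z)$, the quadratic transformations give
\be\label{quad}
T=\frac{2\pi}{\sqrt{1+\kappa}}\,H\Big(\frac{1-\kappa}{1+\kappa}\Big),
\qquad
S=\frac{\sqrt2\,\pi}{\sqrt{1+\lambda}}\,
H\Big(\frac{1-\lambda}{1+\lambda}\Big)
=\frac{\pi}{\sqrt{1+\kappa}}\,H\Big(\frac{2\kappa}{1+\kappa}\Big).
\ee

The Taylor coefficients of $F$ are
$c_l=[(\frac14)_l/l!]\,[(\frac34)_l/l!]$. Each factor is the moment
sequence of a beta distribution. Hence there is a positive measure
$\sigma$ such that
\be\label{stieltjes}
T(\mu)=\int_0^1\frac{d\sigma(s)}{1-\mu s}.
\ee
In particular $T$ has no zeros in $\mathbb C\setminus[1,\infty)$, and
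$\im T$ has the sign of $\im\mu$.

By the logarithmic connection formula, $S+(T/2\pi)\ln(\mu/64)$ is
holomorphic at $\mu=0$ and vanishes there. So $q$ is holomorphic in
$\mathbb C\setminus[1,\infty)$, and
\be\label{at0}
q=\frac{\mu}{64}+O(\mu^2),\qquad
\Omega=\sqrt2-\frac{3\sqrt2}{16}\,\mu+O(\mu^2).
\ee
In the same way, $S$ and $T-(S/\pi)\ln[64/(1-\mu)]$ are holomorphic at
$\mu=1$, with values $\pi$ and $0$.

The integrands in (\ref{ints}) have arguments in $(-\pi/4,\pi/4)$.
Therefore
\be\label{pos}
\re S>0,\qquad \re(T\bar S)>0\qquad(|\mu|\le1,\ \mu\ne0,1),
\ee
and so $|q|<1$ there. As $\mu\to1$ off the cut, $\arg T\to0$ and
$S\to\pi$. Thus $|q|<1$ throughout a slit disc
\[
\Delta=\{|\mu|<1+\epsilon\}\setminus[1,\infty)
\]
with $\epsilon>0$. We will decrease $\epsilon$ when necessary.

\medskip
\b \emph{The spectral measure.} The three-term recurrence gives
$\lambda^{n-1}|n\rangle=\pi_n(J_\lambda,\mu)|1\rangle$, where
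\[
\pi_0=0,\qquad\pi_1=1,\qquad
K_{n,n+1}\,\pi_{n+1}=(x-2n^2)\,\pi_n-\mu\,K_{n,n-1}\,\pi_{n-1}.
\]
Thus $\pi_n(x,\mu)$ is a polynomial of degree $n-1$ in $x$, and its
leading coefficient is a non-zero constant. Substitution in the
recurrence shows that $\pi_n(0,1)=h_n$. Put $\Pi=\pi_m\pi_n$ and
\be\label{W}
W_j(\mu)=16\,\mu^{-b}\,\Omega^4\,j^3\,\Pi(j^2\Omega^2,\mu)\,
\frac{q^j}{1-q^{2j}},\qquad j\ge1 .
\ee
The next lemma is the Stieltjes--Carlitz formula in our normalization,
together with the case $\lambda=1$, which was solved in \cite{ach2}. We
include a short proof because it is used again below.

\begin{lemma}\label{l1}
For $0<\lambda<1$ and bounded Borel functions $f$,
\be\label{spec}
\langle m|f(J_\lambda)|n\rangle=\lambda^d\sum_{j\ge1}W_j\,f(j^2\Omega^2).
\ee
Moreover,
\be\label{exact}
A(t)=8\int_0^\infty\frac{p^3\,\Pi(p^2,1)}{\sinh\pi p}\,e^{ipt}\,dp .
\ee
\end{lemma}

\begin{proof}
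Let $0<\lambda\le1$ and
$w(t)=(1+\kappa)^{-1}{\rm sn}^2(\frac12\sqrt{1+\kappa}\;t)$, with squared
modulus $(1-\kappa)/(1+\kappa)$. For $\lambda=1$ this is $\tanh^2(t/2)$.
Then $w(0)=\dot w(0)=0$ and
\be\label{ode}
\dot w^2=w(1-2w+\mu w^2),\qquad \ddot w=\tfrac12-2w+\tfrac32\mu w^2 .
\ee
It follows that
\[
\frac{d^2w^l}{dt^2}=l\big(l+\tfrac12\big)\mu\,w^{l+1}-2l^2w^l
+l\big(l-\tfrac12\big)w^{l-1}.
\]
So the vector $u$ with components $u_l=2\lambda^{l-1}w^l/\sqrt l$ solves
$\ddot u=-J_\lambda u+|1\rangle$, with $u(0)=\dot u(0)=0$. Since
$0\le\lambda w<1$, the components of $u$ and of its time derivatives
decay geometrically, locally uniformly in $t$. The spectral theorem then
gives $\ddot u=\cos(t\sqrt{J_\lambda})|1\rangle$. In particular
\be\label{cos}
\langle1|\cos(t\sqrt{J_\lambda})|1\rangle=2\ddot w(t).
\ee

For $\lambda<1$, (\ref{quad}) shows that $T$ is the real period of $w$
and that $q$ is its nome. The Fourier series of ${\rm sn}^2$
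\cite[22.11.13]{dlmf} gives
\[
2\ddot w=\frac{16\,\Omega^4}{\mu}\sum_{j\ge1}\frac{j^3q^j}{1-q^{2j}}\,
\cos j\Omega t .
\]
For $\lambda=1$ we differentiate
$\int_0^\infty p\cos(pt)\,dp/\sinh\pi p=\frac14\cosh^{-2}(t/2)$ twice,
and obtain $2\ddot w=8\int_0^\infty p^3\cos(pt)\,dp/\sinh\pi p$.

A finite measure on $[0,\infty)$ is determined by its cosine transform.
This proves the lemma for $m=n=1$. In general the measure is multiplied
by $\lambda^{2-m-n}\Pi=\lambda^d\mu^{1-b}\Pi$.
\end{proof}

\b \emph{The generating function.} We now identify the sum over histories
with a Taylor series. Take a small circle around $2j^2$. For small
$\lambda>0$ it encloses only the point $j^2\Omega^2$ of the spectrum, so
\[
\lambda^d\,W_j\,f(j^2\Omega^2)=\frac1{2\pi i}\oint f(x)\,
\langle m|(x-D-\lambda K)^{-1}|n\rangle\,dx .
\]
The operator $K(x-D)^{-1}$ is bounded on the circle, so the Neumann
series converges for small $|\lambda|$. Its term of order $\lambda^M$
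gives the contribution to (\ref{paths}) of the residues at $2j^2$. In
particular $W_j$ is holomorphic at $\mu=0$. Also $W_j=O(\mu^{j-b})$ by
(\ref{at0}). Summing over $j$ gives an identity of formal power series:
\be\label{formal}
\sum_{N\ge0}a_{d+2N}[f]\,\mu^N=\sum_{j\ge1}W_j(\mu)\,f(j^2\Omega^2).
\ee
As a check, for $m=n=1$ both sides equal
$f(2)+\mu\,[\frac18f(8)-\frac18f(2)-\frac34f'(2)]+O(\mu^2)$.

\begin{lemma}\label{l2}
For real $t$, the series $\A(t,\mu)=\sum_Na_{d+2N}(t)\mu^N$ converges
near $\mu=0$ and extends meromorphically to $\Delta$. Its poles are
exactly the points $\mu\ne0$ at which
\be\label{pole}
t=P_{r,k}(\mu):=r\,T(\mu)-ik\,S(\mu)
\ee
for some integer $r$ and some odd $k>0$. Each pole has order at least
$2(m+n)$.
\end{lemma}

\begin{proof}
For $f=e^{it\sqrt x}$ the right side of (\ref{formal}) is
$\sum_jW_je^{ij\Omega t}$. This converges uniformly near $\mu=0$, since
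$qe^{i\Omega t}=O(\mu)$. Expand $q^j/(1-q^{2j})=\sum_{k\ {\rm odd}}q^{jk}$
and sum over $j$ first. With $\vartheta=y\,d/dy$, the result is
\be\label{mero}
\A=16\,\mu^{-b}\,\Omega^4\sum_{k=1,3,5,\dots}
\Big[\vartheta^3\,\Pi(\Omega^2\vartheta^2,\mu)\,\frac y{1-y}
\Big]_{y=q^ke^{i\Omega t}} .
\ee
The bracket is a rational function of $y$ that vanishes at $y=0$. Its
only pole is at $y=1$. That pole has order exactly $2(m+n)$, because
$\Omega\ne0$ and the leading coefficient of $\Pi$ is a non-zero constant.

Since $|q|<1$, the sum converges uniformly on any compact subset of
$\Delta\setminus\{0\}$ once finitely many terms are omitted. At a given
$\mu$, at most one $k$ satisfies $q^ke^{i\Omega t}=1$, so poles cannot
cancel. This last condition is (\ref{pole}).
\end{proof}

Note that $\A(-t,\mu)=\overline{\A(t,\bar\mu)}$. So the real parts of the
vertex amplitudes are generated by
${\cal C}=\frac12[\A(t,\mu)+\A(-t,\mu)]$.

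\begin{lemma}\label{l3}
Fix a real $t$. Then $\A$ has no poles in $\Delta$ near $\mu=1$, and as
$\mu\to1$ in $\Delta$,
\be\label{at1}
\A(t,\mu)=I(\mu)+\xi(\mu)\,T^{-4}+O(|T|^{-6}).
\ee
Here $I$ and $\xi$ are holomorphic at $1$, with $I(1)=A(t)$ and
$\xi(1)=\frac{16\pi^3}{15}\,i\,t\,h_mh_n$. The function ${\cal C}$
extends holomorphically to a full neighborhood of $\mu=1$.
\end{lemma}

\begin{proof}
As $\mu\to1$ we have $\Omega\to0$, $\arg\Omega\to0$ and $S\to\pi$. So
$|qe^{i\Omega t}|<1$ near $\mu=1$, and there
\[
\A=\Omega\sum_{j\ge1}\chi(j\Omega),\qquad
\chi(p)=8\mu^{-b}\,\frac{p^3\,\Pi(p^2,\mu)}{\sinh Sp}\,e^{ipt}.
\]
The function $\chi$ is holomorphic near $p=0$ and in a narrow sector
around the positive axis. In that sector $\chi$ and its derivatives decay
exponentially, uniformly for $\mu$ near $1$. Also
\[
\chi(p)=8\mu^{-b}\,\Pi(0,\mu)\,S^{-1}\,(p^2+itp^3)+O(p^4).
\]
Apply the Euler--Maclaurin formula on the ray $\Omega\,\mathbb R_+$, and
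rotate the integral back to the real axis. Since $\chi(0)=\chi'(0)=0$,
this gives
\[
\A=\int_0^\infty\chi\,dp+\frac{\Omega^4}{720}\,\chi'''(0)+O(|\Omega|^6).
\]
Together with (\ref{exact}), this proves (\ref{at1}).

By (\ref{cos}), ${\cal C}=2\mu^{1-b}\,\Pi(-\partial_t^2,\mu)\,\ddot w$
for $0<\mu<1$. At $\mu=1$ the solution of the second order equation in
(\ref{ode}) exists for all real times. On a bounded time interval it
therefore depends holomorphically on $\mu$ near $1$.
\end{proof}

\subsection{The Critical Time}
\label{s2.3}

Convergence at $\lambda=1$ is now a question about solutions of
(\ref{pole}) in the closed unit disc. Write
\[
T=R+iX,\qquad S=Y-iZ,\qquad\mbox{so that}\qquad
P_{r,k}=(rR-kZ)+i\,(rX-kY).
\]

\b \emph{The periods on the unit circle.} The essential input is the
monotonicity of $X/Y$.

\begin{lemma}\label{l4}
Let $\mu=e^{i\theta}$ with $0<\theta\le\pi$. Then $X/Y$ decreases
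strictly from the limit $\frac12$ at $\theta=0$ to $0$ at $\theta=\pi$.
The function $R$ is decreasing, and
\[
R>3.88,\qquad 0\le XZ/Y\le\pi/8,\qquad |dS/d\theta|<1 .
\]
\end{lemma}

\begin{proof}
\emph{Estimates for $T$.} For $l\ge1$ put $e_l=1-\sqrt2\,\pi\,l\,c_l$.
Then $e_l\to0$ by Stirling's formula, and
\[
e_l-e_{l+1}=\frac{3(1-e_l)}{16\,l(l+1)}>0,\qquad
\frac{e_{l+1}-e_{l+2}}{e_l-e_{l+1}}
=\frac{(l+\frac14)(l+\frac34)}{(l+1)(l+2)}<1 .
\]
So the sequence is positive, decreasing, convex and $O(1/l)$. It remains
convex if we add the term $e_0=2e_1-e_2=1-87\sqrt2\,\pi/512<\frac14$. The
Taylor series of $T$ gives
\[
X=\frac{\pi-\theta}2-\sum_{l\ge1}e_l\,\frac{\sin l\theta}{l},\qquad
X'=-\frac12-\sum_{l\ge1}e_l\cos l\theta .
\]
We use two classical facts \cite{zygmund}. The partial sums of
$\sum\sin(l\theta)/l$ are non-negative on $[0,\pi]$. And
$\frac12e_0+\sum_{l\ge1}e_l\cos l\theta\ge0$ for every convex sequence
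that tends to zero. The first fact, with summation by parts, and the
second give
\be\label{Xb}
0\le X\le\frac{\pi-\theta}2,\qquad X'<-\frac38,\qquad X(0^+)=\frac\pi2,
\qquad X(\pi)=0 .
\ee

Next,
\[
\re\frac1{1-se^{i\theta}}=\frac12+\frac{1-s^2}{2\,|1-se^{i\theta}|^2}
\]
is decreasing in $\theta$. By (\ref{stieltjes}), so is $R$. Hence
$R\ge T(-1)$. By (\ref{quad}),
$T(-1)=2\pi(1+\sqrt2)^{-1/2}H(2\sqrt2-3)$. The series for $H$ alternates
at this point, and its first four terms give $T(-1)>3.88$.

\emph{Estimates for $S$.} Let $\lambda=e^{i\theta/2}$ and $v=\cosh y\ge1$.
Then
\[
v\le|1+\lambda v|\le1+v,\qquad
\theta/4\le\arg(1+\lambda v)\le\theta/2 .
\]
So the integrand of $S$ in (\ref{ints}) has argument in
$[-\theta/4,-\theta/8]$. Since $\int(2+2v)^{-1/2}dy=\pi$, we obtain
\be\label{Yb}
Y\ge\pi\cos(\theta/4),\qquad 0\le Z\le Y\tan(\theta/4).
\ee
Moreover,
\[
\frac{dS}{d\theta}=-\frac i2\int\frac{\lambda v\,dy}{(2+2\lambda v)^{3/2}},
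\qquad
\frac12\int\frac{v\,dy}{|2+2\lambda v|^{3/2}}
\le2^{-5/2}\int\frac{dy}{\sqrt v}
=2^{-5/2}B(\tfrac14,\tfrac12)<1 .
\]
The argument of $\lambda(1+\lambda v)^{-3/2}$ lies in
$[-\theta/4,\theta/8]$. Hence $|dS/d\theta|<1$ and
$|Y'|\le\sin(\theta/4)$.

\emph{Conclusion.} By convexity $\tan(\theta/4)\le\theta/\pi$, so
\[
X\tan(\theta/4)\le\frac{\theta(\pi-\theta)}{2\pi}\le\frac\pi8 .
\]
With (\ref{Yb}) this gives the bound on $XZ/Y$. With (\ref{Xb}) it also
gives
\[
X'Y-XY'\le\Big(-\frac{3\pi}8+X\tan\frac\theta4\Big)\cos\frac\theta4<0 .
\]
The endpoint values of $X/Y$ follow from (\ref{Xb}) and $Y(0)=\pi$.
\end{proof}

Let $r,k>0$. By Lemma \ref{l4}, $P_{r,k}$ is nowhere real on the arc
$0<\theta\le\pi$ if $r\le2k$. If $r>2k$, it is real at exactly one point
$\theta_{r,k}$, where $X/Y=k/r$. Its value there is
\be\label{trk}
t_{r,k}=r\,(R-XZ/Y)>3.48\,r .
\ee
In particular (\ref{tc}) is well defined, and $t_c=t_{3,1}$.

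To enclose $t_c$ we evaluate the first expression for each period in
(\ref{quad}) at two points. At both, the arguments of $H$ have modulus
less than $\frac13$, and the $l$th coefficient of $H$ is less than
$1/(\pi l)$. Nine terms therefore give the following values, with errors
below $10^{-4}$:
\begin{center}
\begin{tabular}{c|cccc}
$\theta$&$R$&$X$&$Y$&$Z$\\ \hline
\ $0.72$\ &\ $4.6874$\ &\ $1.0469$\ &\ $3.1272$\ &\ $0.4251$\ \\
\ $0.73$\ &\ $4.6763$\ &\ $1.0414$\ &\ $3.1268$\ &\ $0.4310$\
\end{tabular}
\end{center}
The sign of $3X-Y$ changes between the rows, so $0.72<\theta_c<0.73$.
Since $R$ decreases and $|Z'|<1$, we have $14.028<3R<14.063$ and
$0.420<Z<0.436$ at $\theta_c$. Thus $13.59<t_c<13.65$.

Every other pair with $k$ odd and $r>2k$ has $r\ge4$. For these pairs
(\ref{trk}) gives $t_{r,k}>13.9$. Hence
\be\label{min}
t_c=\min\,\{t_{r,k}:\ k>0\ \mbox{odd},\ r>2k\}.
\ee

\b \emph{Poles in the disc.} We can now count the solutions of
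(\ref{pole}).

\begin{lemma}\label{l5}
Let $t>0$. Every pole of $\A(t,\cdot)$ with $|\mu|\le1$ has $\im\mu>0$.
There is no such pole if $t<t_c$. There is one on the unit circle if
$t=t_c$, and at least one in the open disc if $t>t_c$.
\end{lemma}

\begin{proof}
Suppose that $P_{r,k}(\mu)=t$ with $|\mu|\le1$. Then $rX=kY>0$ by
(\ref{pos}), and
\[
t=r\,\frac{RY-XZ}{Y}=r\,\frac{\re(T\bar S)}{Y}.
\]
By (\ref{pos}) again, $r>0$. So $X>0$, which means $\im\mu>0$.

Now fix $r,k>0$. We apply the argument principle to $P_{r,k}-t$ on the
upper half disc, with arbitrarily small neighborhoods of $0$ and $1$
removed. The boundary has the following parts.
\begin{itemize}
\item On the real segments, $X=0$, so $\im P_{r,k}=-kY<0$.
\item On the small arc around $0$, $\im P_{r,k}<0$, since
$Y\to+\infty$ while $T$ is bounded.
\item On the small arc around $1$, $\re P_{r,k}>t$, since $R\to+\infty$
while $S$ is bounded.
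\item On the unit circle, $\im P_{r,k}<0$ if $r\le2k$. If $r>2k$, it
changes sign exactly once as $\theta$ increases, from positive to
negative, at the value $P_{r,k}=t_{r,k}$.
\end{itemize}
Thus the image of the boundary meets the ray $(-\infty,t]$ only if $r>2k$
and $t_{r,k}\le t$. If $t_{r,k}<t$, it crosses the ray once,
counterclockwise around $t$.

It follows that $P_{r,k}=t$ has exactly one solution in the open half
disc if $r>2k$ and $t>t_{r,k}$. It has a solution on the circle if
$t=t_{r,k}$. In all other cases it has none. The lemma now follows from
(\ref{min}) and Lemma \ref{l2}.
\end{proof}

\subsection{Convergence and Resummation}
\label{s2.4}

For $t=0$ we have $a_M=\delta_{M0}\delta_{mn}$, and there is nothing to
prove. Reversing the sign of $t$ conjugates all amplitudes. So we may
take $t>0$.

\medskip
\b \emph{Proof of Theorem \ref{t1}, parts (i) and (iii).} Let $t<t_c$. By
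Lemmas \ref{l2}, \ref{l3} and \ref{l5}, $\A$ is holomorphic in $\Delta$
when $\epsilon$ is small. Put ${\cal L}=\ln[1/(1-\mu)]$. Then
$T={\cal L}+O(1)$ and $dT/d\mu=(1-\mu)^{-1}+O(|{\cal L}|)$ as $\mu\to1$.
Differentiate (\ref{at1}), using Cauchy's estimate for the remainder.
Outside any fixed wedge around the cut,
\[
\partial_\mu\A=-\frac{4\,\xi(1)}{(1-\mu)\,{\cal L}^5}\,
\big(1+O(|{\cal L}|^{-1})\big).
\]

We now use the transfer theorem of Flajolet and Odlyzko \cite{fo}. It
applies to a function holomorphic in a disc of radius greater than one,
from which an acute wedge around $[1,\infty)$ has been removed. If the
function is asymptotic to $(1-\mu)^{-1}{\cal L}^{-\gamma}$ as $\mu\to1$
in this domain, its $N$th Taylor coefficient is asymptotic to
$(\ln N)^{-\gamma}$. Therefore
\be\label{coef}
a_{d+2N}(t)\sim-\frac{4\,\xi(1)}{N(\ln N)^5}.
\ee
So the series converges absolutely. By Abel's theorem and (\ref{at1}),
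its sum is $\A(t,1^-)=A(t)$. Summing (\ref{coef}) over the tail gives
(\ref{tail}).

By Lemma \ref{l3}, ${\cal C}$ is holomorphic in a full disc of radius
greater than one. Hence $\re a_M$ decays exponentially. \hfill$\Box$

\medskip
\b \emph{Proof of Theorem \ref{t1}, part (ii).} If $t>t_c$, then $\A$ has
a pole in the open unit disc, so its radius of convergence is less than
one. If $t=t_c$, it has a pole of order at least four on the unit circle.
Bounded coefficients would imply $|\A|\le C/(1-|\mu|)$, which excludes
such a pole.

In the closed disc, the poles of $\A(t,\cdot)$ lie in the upper half
plane and those of $\A(-t,\cdot)$ lie in the lower half plane. They
cannot cancel in ${\cal C}$, so the same conclusions hold for $\re a_M$.
\hfill$\Box$

\medskip
\b \emph{Proof of Theorem \ref{t1}, part (iv).} For $t>t_c$, $\rho(t)^2$
is the least modulus of a pole. Put $\beta=3\sqrt2/16$, and consider a
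pole with $|\mu|=O(\ln t/t)$. Taking the modulus of
$q^ke^{i\Omega t}=1$ and using (\ref{at0}), we find
\[
(1-o(1))\ln t\le k\ln\frac1{|q|}=-t\,\im\Omega\le(1+o(1))\,\beta t\,|\mu| .
\]
Hence $\rho^2\ge(1-o(1))\ln t/(\beta t)$.

Conversely, set $\mu=i\zeta/(\beta t)$ with $|\zeta-\ln t|\le\sqrt{\ln t}$.
Choose an integer $r$ with $|\sqrt2\,t-2\pi r|\le\pi$. By (\ref{at0}),
uniformly on this disc,
\[
\ln q+i\Omega t-2\pi ir=\zeta-\ln t+O(\ln\ln t).
\]
By Rouch\'e's theorem the left side has a zero in the disc. This zero is
a pole of $\A$, with $|\mu|\sim\ln t/(\beta t)$. Finally,
$1/\beta=8\sqrt2/3$. \hfill$\Box$

\medskip
\b \emph{Proof of Theorem \ref{t2}.} By Lemma \ref{l2} the $a_M$ grow at
most exponentially. So the weighted series converges absolutely.

By Lemmas \ref{l3} and \ref{l5}, $\A$ has finitely many poles in the
closed disc, and none of them is real. Write $\A=Q+{\cal B}$, where the
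rational function $Q$ is the sum of their principal parts. Then
${\cal B}$ is holomorphic in a slit disc $\Delta$ and has an expansion of
the form (\ref{at1}). The argument that led to (\ref{coef}) shows that
its Taylor coefficients are absolutely summable, with sum $A(t)-Q(1)$.
The weights $1/\Gamma(1+\delta M)$ are uniformly bounded and tend to $1$.
By dominated convergence, ${\cal B}$ contributes $A(t)-Q(1)$ to the
limit.

The function $\lambda^dQ(\lambda^2)$ is a polynomial plus a linear
combination of terms $(1-z\lambda)^{-l}$ with $z$ non-real.
Mittag-Leffler's theorem \cite[Theorem 32]{hardy} states that
\[
E_\delta(z):=\sum_M\frac{z^M}{\Gamma(1+\delta M)}\ \longrightarrow\
\frac1{1-z}\qquad(\delta\to0^+),
\]
locally uniformly on $\mathbb C\setminus[1,\infty)$. At $\lambda=1$, the
weighted series of $(1-z\lambda)^{-l}$ equals
$\partial_z^{\,l-1}[z^{l-1}E_\delta(z)]/(l-1)!$, which therefore tends to
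$(1-z)^{-l}$. So $Q$ contributes $Q(1)$, and the total is $A(t)$.
\hfill$\Box$

\subsection{The Sum Before Group Averaging}
\label{s2.5}

We now prove Theorem \ref{t3}. By complex conjugation we may take
$\alpha>0$. By (\ref{at0}), $s=\Omega^2-2$ is a holomorphic coordinate
near $\mu=0$. Put $V_j(s)=e^{-2i\alpha j^2}W_j(\mu(s))$, and let
$\|V_j\|$ be its supremum on a small disc $|s|\le s_*$. By (\ref{W}),
\[
V_j=O(s^{j-b}),\qquad \sum_j\|V_j\|<\infty .
\]
Hence the function
\be\label{G}
{\cal G}(s)=\sum_{j\ge1}V_j(s)\,e^{-i\alpha j^2s}
\ee
is continuous on the half disc $|s|\le s_*$, $\im s\le0$, and holomorphic
in its interior. By (\ref{formal}), its termwise Taylor series at $0$ is
$\hat{\cal G}(s)=\sum_Ng_{d+2N}(\alpha)\,\mu(s)^N$.

Suppose that $\hat{\cal G}$ has a positive radius of convergence. We show
first that it then equals ${\cal G}$, and next that ${\cal G}$ is not
analytic on the real axis. Below, $C$ and $c$ are positive constants that
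are independent of $N$ and $j$, and may change from line to line.

\medskip
\b \emph{The series would equal the function.} Let $|s|\le s_*/2$,
$\im s\le0$ and $N\ge2$. We estimate the remainder of each term of
(\ref{G}) after its Taylor polynomial of degree $N-1$.

If $j\ge N+b$, that polynomial vanishes. By the Schwarz lemma the term is
at most $(|s|/s_*)^N\|V_j\|$.

If $j<N+b$, consider discs of radius $s_*/N$ centered on the segment
$[0,s]$. On them the term is at most
$e^{\alpha(N+b)^2s_*/N}\|V_j\|\le C^N\|V_j\|$. By Cauchy's estimate and
Taylor's formula, its remainder is at most $(CN|s|)^N\|V_j\|$.

Summing over $j$, and using the assumed convergence of $\hat{\cal G}$, we
get $|{\cal G}-\hat{\cal G}|\le(CN|s|)^N$ on a smaller half disc, for all
$N\ge2$. Choosing $N$ close to $1/(eC|s|)$ gives
\[
|{\cal G}(s)-\hat{\cal G}(s)|\le Ce^{-c/|s|}.
\]
So the integral of $\ln|{\cal G}-\hat{\cal G}|$ over the real boundary
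segment is $-\infty$. A bounded holomorphic function with this property
vanishes identically. Thus ${\cal G}$ continues holomorphically across a
real interval around $0$.

\medskip
\b \emph{The function is not analytic.} Choose a real $s_0\ne0$ in that
interval. Choose $\varepsilon>0$ so that the disc
$|s-s_0|\le2\varepsilon$ avoids $0$ and lies in the domain of
$\hat{\cal G}$ and in $|s|\le s_*$. On this disc $|q|$ is bounded away
from $0$ and $1$. So (\ref{W}) shows that, for large $N$, $V_N$ has no
zeros there and
\[
|1/V_N|\le C^N,\qquad |V_j/V_N|\le C^{|j-N|}.
\]
Consider
\[
{\cal I}_N=\int_{s_0-\varepsilon}^{s_0+\varepsilon}
\frac{{\cal G}(s)}{V_N(s)}\,
\exp\big[i\alpha N^2s-N^{3/2}(s-s_0)^2\big]\,ds .
\]
Replace ${\cal G}$ by $\hat{\cal G}$, and replace the segment by the
other three sides of the rectangle of height $\varepsilon/2$ above it. On
these sides the exponential is $O(e^{-cN^{3/2}})$. Hence
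\be\label{small}
|{\cal I}_N|\le C^Ne^{-cN^{3/2}}.
\ee

On the other hand, we may integrate (\ref{G}) term by term. The term
$j=N$ gives $\sqrt\pi\,N^{-3/4}(1+o(1))$. For $j\ne N$, move the contour
to $\im s=\pm\frac\alpha2N^{-1/2}$, choosing the sign of $N-j$. Since
$|N^2-j^2|\ge N|N-j|$, the integrand on the horizontal side is at most
\[
C^{|j-N|}\exp\big(-\tfrac14\alpha^2\,|j-N|\,N^{1/2}\big).
\]
On the two vertical sides it is at most $C^N\|V_j\|\,e^{-cN^{3/2}}$. The
sum over $j\ne N$ is therefore $O(e^{-c\sqrt N})$. Hence
${\cal I}_N\sim\sqrt\pi\,N^{-3/4}$, which contradicts (\ref{small}). This
proves Theorem \ref{t3}. \hfill$\Box$

\subsection{Challenges and Opportunities}
\label{s2.6}

We close with some consequences of the analysis and with the questions
that it leaves open.

\medskip
\b \emph{The cosmological constant.} Including $\Lambda$ replaces $D$ by
$\eta D$, where $\eta=1-\frac23\gamma^2\ell_o^2\Lambda$ and $\gamma$ is
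the Barbero--Immirzi parameter \cite{ach2}. For $\eta>0$ the vertex
expansion becomes $\sum_Ma_M(\sqrt\eta\,t)\,\eta^{-M}$.

If $\Lambda<0$, then $\eta>1$. The series converges for
$\sqrt\eta\,|t|\le t_c$, but by Theorem \ref{t1}(iv) it diverges for all
sufficiently large $|t|$. If $\Lambda>0$ and $\eta>0$, it diverges for
every $t\ne0$, because (\ref{coef}) and Theorem \ref{t1}(ii) show that
$\rho\le1$.

\medskip
\b \emph{The origin of the divergence.} The poles arise because the
frequency $\Omega$ depends on the coupling, so that expanding
$e^{ij\Omega t}$ produces secular terms. If one holds the phase
$\tau=\Omega t$ fixed instead, the sum $\sum_jW_je^{ij\tau}$ is
holomorphic in the whole unit disc, with bounds uniform in real $\tau$.
For $\Lambda<0$, this rescaling of the clock gives an expansion that
converges geometrically and uniformly in time. It is not available for
$\Lambda=0$, where $\Omega$ vanishes. In that case one can use Theorem
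\ref{t2}.

\medskip
\b \emph{Other expansions.} Craig and Singh \cite{cs} use the
Klein--Gordon normalization $f=e^{it\sqrt x}/(2\sqrt x)$. This lowers the
order of each pole by one and does not move it. The first correction in
(\ref{at1}) becomes a non-zero multiple of $T^{-2}$, so that (\ref{coef})
is replaced by a multiple of $1/[N(\ln N)^3]$. The same proofs then give
the same threshold $t_c$ and the same resummation.

We have not treated the second expansion of \cite{ach1,ach2}, which is
built from the non-local matrix elements of $\sqrt\Theta$. Nor have we
treated boundary states with infinite support in volume, anisotropic
models, or the full theory.

\medskip
\b \emph{Final remarks.} In this model every vertex amplitude is finite
and the Hamiltonian theory is unitary. Nevertheless the sum over
2-complexes diverges once $|\Delta\phi|$ reaches
$t_c/\sqrt{12\pi G}\approx2.2/\sqrt G$, and beyond that point no
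information about the canonical amplitude has been lost. For the full
theory, this suggests that summability in the number of vertices is a
more realistic goal than convergence.

\begin{thebibliography}{99}

\bibitem{aa} A.~Ashtekar, Introduction to loop quantum gravity,
arXiv:1201.4598.

\bibitem{ach1} A.~Ashtekar, M.~Campiglia and A.~Henderson, Loop quantum
cosmology and spin foams, arXiv:0909.4221.

\bibitem{ach2} A.~Ashtekar, M.~Campiglia and A.~Henderson, Casting loop
quantum cosmology in the spin foam paradigm, arXiv:1001.5147.

\bibitem{as} A.~Ashtekar and P.~Singh, Loop quantum cosmology: a status
report, arXiv:1108.0893.

\bibitem{rv} C.~Rovelli and F.~Vidotto, On the spinfoam expansion in
cosmology, arXiv:0911.3097.

\bibitem{hrvw} A.~Henderson, C.~Rovelli, F.~Vidotto and E.~Wilson-Ewing,
Local spinfoam expansion in loop quantum cosmology, arXiv:1010.0502.

\bibitem{chn} M.~Campiglia, A.~Henderson and W.~Nelson, Vertex expansion
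for the Bianchi I model, arXiv:1007.3723.

\bibitem{cs} D.~A.~Craig and P.~Singh, Cosmological dynamics in spin-foam
loop quantum cosmology: challenges and prospects, arXiv:1612.08800.

\bibitem{carlitz} L.~Carlitz, Some orthogonal polynomials related to
elliptic functions, Duke Math. J. {\bf 27}, 443 (1960).

\bibitem{ss} F.~\v{S}tampach and P.~\v{S}\v{t}ov\'{\i}\v{c}ek, New
explicitly diagonalizable Hankel matrices related to the
Stieltjes--Carlitz polynomials, arXiv:1911.08218.

\bibitem{walker} P.~Walker, The analyticity of Jacobian functions with
respect to the parameter $k$, Proc. R. Soc. Lond. A {\bf 459}, 2569
(2003).

\bibitem{siegl} P.~Siegl and F.~\v{S}tampach, Spectral analysis of
non-self-adjoint Jacobi operator associated with Jacobian elliptic
functions, arXiv:1603.01052.

\bibitem{pa} T.~Paw{\l}owski and A.~Ashtekar, Positive cosmological
constant in loop quantum cosmology, arXiv:1112.0360.

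\bibitem{kl} W.~Kami\'nski and J.~Lewandowski, The flat FRW model in LQC:
self-adjointness, Class. Quantum Grav. {\bf 25}, 035001 (2008).

\bibitem{dlmf} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of
Mathematical Functions} (Cambridge University Press, 2010).

\bibitem{zygmund} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I
(Cambridge University Press, 1959), Chapters II and V.

\bibitem{fo} P.~Flajolet and A.~Odlyzko, Singularity analysis of
generating functions, SIAM J. Discrete Math. {\bf 3}, 216 (1990).

\bibitem{hardy} G.~H.~Hardy, \emph{Divergent Series} (Oxford University
Press, 1949).

\end{thebibliography}

\end{document}
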